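\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=\parindent,itemsep=3pt}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ltwo}{\mathrm{L}^{2}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\hH}{\hat{\mathrm{H}}}
\newcommand{\cH}{\mathring{\mathrm{H}}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\eq}{\mathrm{e}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
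\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiterX{\scp}[2]{\langle}{\rangle}{#1,#2}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Semi-uniform stability via an axial gauge]{Semi-uniform stability of
boundary damped Maxwell's equations via an axial gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skrepek and Waurick proved that anisotropic Maxwell's equations on a bounded
Lipschitz domain are semi-uniformly stable if one part of the boundary carries
an impedance feedback and the rest is a perfect conductor. We give a short proof
of this theorem. Integrating a field along lines transversal to the boundary
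splits it into a gradient and a remainder that has a transversal derivative in
$\Ltwo$. This one splitting yields both the energy identity and the compactness
that forces decay. Apart from textbook analysis, the proof uses only the unique
continuation principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subseteq\R^3$ be open, bounded and connected, let
$\Gamma_1\subseteq\partial\Omega$ be non-empty and relatively open, and put
$\Gamma_0=\partial\Omega\setminus\overline{\Gamma_1}$. We assume that
$(\Omega,\Gamma_1)$ is a strongly Lipschitz pair. For $t\geq0$ we study
\begin{subequations}\label{eq:maxwell}
\begin{alignat}{3}
\partial_t\epsilon\vE&=\curl\vH, &\qquad \partial_t\mu\vH&=-\curl\vE
  &\qquad&\text{in }\Omega,\label{eq:dynamic}\\
\Div\epsilon\vE&=\rho, & \Div\mu\vH&=0 &&\text{in }\Omega,\label{eq:gauss}\\
\pi_\tau\vE&=0, & \gamma_\nu\mu\vH&=0 &&\text{on }\Gamma_0,\label{eq:conductor}\\
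\pi_\tau\vE&=-k\gamma_\tau\vH &&&&\text{on }\Gamma_1.\label{eq:feedback}
\end{alignat}
\end{subequations}
Here $\pi_\tau u$, $\gamma_\tau u$ and $\gamma_\nu u$ are the weak versions of
$(\nu\times u)\times\nu$, $\nu\times u$ and $\nu\cdot u$, where $\nu$ is the
outer unit normal. The coefficients $\epsilon,\mu$ are Lipschitz continuous with
values in the real symmetric $3\times3$ matrices, the feedback $k$ is a
self-adjoint operator on the tangential $\Ltwo$ fields on $\Gamma_1$ (for
instance a measurable matrix function), and $c^{-1}\leq\epsilon,\mu,k\leq c$ for
some $c>0$. The charge density $\rho$ belongs to $\Ltwo(\Omega)$. An
\emph{equilibrium state} is a time independent solution of \eqref{eq:maxwell}.

Skrepek and Waurick \cite{SW24} showed that solutions approach equilibrium at a
rate that is uniform for data bounded in the graph norm. This is semi-uniform
stability in the sense of \cite{BD08}. Their theorem sits among the following
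results.

\begin{itemize}
\item Exponential decay is known under additional smoothness and geometric
hypotheses, see e.g.\ \cite{Ko94,Ph00,ELN02}.

\item The proof in \cite{SW24}, the only one of their theorem that we know,
follows the treatment of the wave equation in \cite{JS21}. It draws on the
generation theorem of \cite{Sk21}, the density theorem of \cite{SP23}, the static
theory and Helmholtz decompositions of \cite{BPS16}, the compact embedding of
\cite{PS23}, the resolvent criterion of \cite{BD08} and the unique continuation
principle of \cite{NW12}.

\item Later work treats interior damping \cite{Wa26}, interface damping
\cite{DNS26} and the time-harmonic impedance problem \cite{ScWi25}. A
self-contained account of the classical Maxwell compactness theorem is
\cite{LSW26}.
\end{itemize}

Of the six inputs in the second item we keep only the last. Some input of this
kind is unavoidable, since a time-harmonic field with compact support in $\Omega$
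would never decay.

The main step is a change of gauge. Near a boundary point let $\zeta_3$ be a
coordinate transversal to the boundary. If we subtract from a field $u$ the
gradient of a primitive of $u_3$ in this direction, then the remainder has third
component zero. Hence, its $\zeta_3$-derivative consists of components of
$\curl u$. Such a field can be approximated up to the boundary by mollification,
and it cannot concentrate at the boundary. The first fact gives the energy
identity, and the second reduces compactness to the interior div-curl lemma. An
$\Ltwo$ tangential trace on $\Gamma_1$ is just what allows us to choose a
primitive that vanishes on $\Gamma_1$.

The tools are old. The axial gauge is the homotopy formula behind Poincar\'e's
lemma. Scalar potentials with $\Hs^1$ boundary values are used for $\Ltwo$
tangential traces in \cite{Co90,BBCD97,SP23}, and \cite{SP23} also extends such
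boundary values constantly in the transversal direction. The div-curl lemma is
due to Murat and Tartar \cite{Mu78,Ta79}. The Lax--Milgram argument for the
generator is standard, and the decay argument is a uniform version of LaSalle's
invariance principle, cf.\ \cite{DS73,Be78}. Splitting off the equilibria and
combining compactness with unique continuation is the plan of \cite{JS21,SW24}.
Our contribution is Proposition~\ref{pr:gauge} and the way it is used.

Here is the theorem; the spaces are defined in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Thm.~1.1]{SW24}}]\label{th:main}
There is a decreasing function $f\colon[0,\infty)\to[0,\infty)$ with $f(t)\to0$
as $t\to\infty$ that has the following property. Suppose that
$\vE_0\in\hH_{\partial\Omega}(\curl,\Omega)$ and
$\vH_0\in\hH_{\Gamma_1}(\curl,\Omega)$ satisfy
\eqref{eq:gauss}--\eqref{eq:feedback}. Then \eqref{eq:maxwell} has a unique
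solution $(\vE,\vH)\in\mathrm{C}^1([0,\infty);\Ltwo(\Omega))$ with initial value
$(\vE_0,\vH_0)$, and there is an equilibrium state $(\vE_\eq,\vH_\eq)$ such that
for all $t\geq0$
\begin{equation*}
\norm*{\begin{bmatrix}\vE(t)-\vE_\eq\\ \vH(t)-\vH_\eq\end{bmatrix}}_{\Ltwo(\Omega)}
\leq f(t)\left(
\norm*{\begin{bmatrix}\vE_0-\vE_\eq\\ \vH_0-\vH_\eq\end{bmatrix}}_{\Ltwo(\Omega)}
+\norm*{\begin{bmatrix}\curl\vE_0\\ \curl\vH_0\end{bmatrix}}_{\Ltwo(\Omega)}
\right).
\end{equation*}
\end{theorem}

\begin{remark}
The arXiv version of \cite{SW24} prints the normal boundary condition for the
initial value as $\gamma_\nu\vH_0=0$. We have written the condition that occurs
in the system. Our proof of the estimate uses neither of them, nor
\eqref{eq:gauss}.
\end{remark}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:split} contains the
gauge and its two consequences, and Section~\ref{sec:stability} proves
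Theorem~\ref{th:main}. The appendices state the unique continuation principle
and, for completeness, prove two standard lemmas.

\section{Preliminary}\label{sec:prelim}

Functions are complex valued, and $\scp{\cdot}{\cdot}$ and $\norm{\cdot}$ without
subscript refer to $\Ltwo(\Omega)$. We call the elements of $\Cc(\R^3)$
\emph{smooth}. Throughout, $\Gamma$ stands for either $\Gamma_1$ or
$\partial\Omega$, and $C$ for constants that depend only on the geometry.

That $(\Omega,\Gamma_1)$ is a strongly Lipschitz pair means the following,
cf.\ \cite[Sec.~2]{SP23}. Each point of $\overline\Omega$ has a bounded open
neighborhood $U$ such that, in suitable positively oriented Cartesian coordinates
$\zeta=(\zeta',\zeta_3)$,
\begin{equation}\label{eq:chart}
\begin{aligned}
\Omega\cap U&=\Omega_g\cap U,\quad\text{where }
  \Omega_g\coloneqq\{\zeta\in\R^3:\zeta_3>g(\zeta')\},\\
\Gamma\cap U&=\{\zeta\in U:\zeta_3=g(\zeta'),\ \zeta'\in G\}.
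\end{aligned}
\end{equation}
Here $g\colon\R^2\to\R$ is Lipschitz, and $G$ is $\emptyset$, $\R^2$ or
$\{\zeta_1>\ell(\zeta_2)\}$ with a Lipschitz function $\ell$. (For interior
points the graph of $g$ passes below $U$.) In particular, $\Gamma_0\cup\Gamma_1$
has full measure in $\partial\Omega$. We fix finitely many such sets $U_j$ and
real $\chi_j\in\Cc(U_j)$ with $\sum_j\chi_j^2=1$ on $\overline\Omega$.

For $u,v\in\Hs(\curl,\Omega)=\{u\in\Ltwo(\Omega)^3:\curl u\in\Ltwo(\Omega)^3\}$
we put
\[
[u,v]\coloneqq\scp{\curl u}{v}-\scp{u}{\curl v}.
\]
The product rule gives $[\chi u,v]=[u,\chi v]$ for real smooth $\chi$. As in
\cite{SW24}, $\hH_\Gamma(\curl,\Omega)$ consists of those
$u\in\Hs(\curl,\Omega)$ for which there is a tangential field
$\gamma_\tau u\in\Ltwo(\Gamma)^3$ with
\begin{equation}\label{eq:trace}
[u,v]=\scp{\gamma_\tau u}{v}_{\Ltwo(\Gamma)}
\quad\text{for all smooth $v$ with }\supp v\cap\partial\Omega\subseteq\Gamma.
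\end{equation}
It is a Hilbert space with the norm
\[
\norm{u}_\Gamma^2\coloneqq
\norm{u}^2+\norm{\curl u}^2+\norm{\gamma_\tau u}_{\Ltwo(\Gamma)}^2.
\]
For smooth $u$ we have $\gamma_\tau u=\nu\times u$. We set
$\pi_\tau u\coloneqq\gamma_\tau u\times\nu$. Electric fields will lie in the
closed subspace
\[
V\coloneqq\{\vE\in\hH_{\partial\Omega}(\curl,\Omega):
\pi_\tau\vE=0\text{ on }\Gamma_0\}.
\]

Let $\cH^1_\Gamma(\Omega)$ be the closure in $\Hs^1(\Omega)$ of the smooth
functions that vanish near $\overline\Gamma$. It contains every $\Hs^1$ function
with trace zero on $\Gamma$, see Lemma~\ref{le:scalar}. If
$\phi\in\cH^1_\Gamma(\Omega)$, then by definition $\nabla\phi$ is a
$\norm{\cdot}_\Gamma$-limit of smooth fields, with $\curl\nabla\phi=0$ and
$\gamma_\tau\nabla\phi=0$ on $\Gamma$. Finally, for $b\in\Ltwo(\Omega)^3$ the
weak definitions of divergence and normal trace say that
\begin{equation}\label{eq:weakdiv}
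\begin{aligned}
b\perp\nabla\cH^1_{\partial\Omega}(\Omega)&\iff\Div b=0,\\
b\perp\nabla\cH^1_{\Gamma_1}(\Omega)&\iff
\Div b=0\text{ and }\gamma_\nu b=0\text{ on }\Gamma_0.
\end{aligned}
\end{equation}

\section{Split the fields}\label{sec:split}

\begin{proposition}[Axial gauge]\label{pr:gauge}
There are compact sets $K_\delta\subseteq\Omega$, $\delta>0$, such that every
$u\in\hH_\Gamma(\curl,\Omega)$ can be written as $u=\nabla\phi+z$, where
$\phi\in\cH^1_\Gamma(\Omega)$ and
\begin{enumerate}
\item\label{it:layer} $\norm{z}\leq C\norm{u}_\Gamma$ and
$\norm{z}_{\Ltwo(\Omega\setminus K_\delta)}\leq C\sqrt\delta\,\norm{u}_\Gamma$
for all $\delta>0$,
\item\label{it:smooth} $z$ is a $\norm{\cdot}_\Gamma$-limit of smooth fields.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $u=\sum_j\chi_j^2u$, it suffices to split $\chi^2u$ for one $\chi=\chi_j$.
We use the coordinates \eqref{eq:chart} of $U=U_j$ and extend $w\coloneqq\chi u$
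by zero from $\Omega\cap U$ to $\Omega_g$. For $F$ on $\Omega_g$ with bounded
support put
\[
(IF)(\zeta)\coloneqq\int_0^\infty F(\zeta+se_3)\dd s,\qquad\zeta\in\Omega_g.
\]
In the sense of distributions on $\Omega_g$, the operator $I$ commutes with
derivatives and $I\partial_3F=-F$. If $F\in\Ltwo(\Omega_g)$ vanishes outside $U$,
then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:slice}
\int_{\R^2}\abs{(IF)(\zeta',g(\zeta')+s)}^2\dd\zeta'
\leq\diam(U)\,\norm{F}^2_{\Ltwo(\Omega_g)}\qquad\text{for all }s\geq0.
\end{equation}

\emph{Step 1: the boundary values of the primitive.} Let
$p(\zeta')\coloneqq(Iw_3)(\zeta',g(\zeta'))$, so that
$\norm{p}_{\Ltwo(\R^2)}\leq C\norm{u}$. For $a_1,a_2\in\Cc(G)$ the field
$v(\zeta)=(a_1(\zeta'),a_2(\zeta'),0)$ has
$\curl v=(\partial_1a_2-\partial_2a_1)e_3$, and $\chi v$ is admissible in
\eqref{eq:trace}. From $[w,v]=[u,\chi v]$ we obtain
\[
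\scp{p}{\partial_1a_2-\partial_2a_1}_{\Ltwo(G)}=\scp{w}{\curl v}
=\scp{\curl w}{v}-\scp{\gamma_\tau u}{\chi v}_{\Ltwo(\Gamma)}.
\]
The right-hand side is bounded by $C\norm{u}_\Gamma\norm{(a_1,a_2)}_{\Ltwo(G)}$.
Hence, $p\in\Hs^1(G)$ with norm at most $C\norm{u}_\Gamma$. We extend $p|_G$ to
$\psi\in\Hs^1(\R^2)$ with $\norm{\psi}_{\Hs^1(\R^2)}\leq C\norm{u}_\Gamma$. If
$G=\{\zeta_1>\ell(\zeta_2)\}$, this is done by the reflection
$\zeta_1\mapsto2\ell(\zeta_2)-\zeta_1$; the other two cases are trivial.

\emph{Step 2: the gauge.} On $\Omega_g$ define
\[
\theta(\zeta)\coloneqq\psi(\zeta')-(Iw_3)(\zeta),\qquad y\coloneqq w-\nabla\theta.
\]
Since $w=-I\partial_3w$ and $\nabla w_3-\partial_3w=e_3\times\curl w$, we have
\begin{equation*}
y=I(e_3\times\curl w)-\nabla\psi\qquad\text{and}\qquad
\partial_3y=-e_3\times\curl w.
\end{equation*}
By \eqref{eq:slice} and Step~1, the $\Ltwo(\Omega\cap U)$ norms of $\theta$, $y$,
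$\partial_3y$ and $\nabla\theta=w-y$ are at most $C\norm{u}_\Gamma$. The trace of
$\theta$ on the graph of $g$ is $\psi-p$, which vanishes over $G$. Therefore,
\[
\phi\coloneqq\chi\theta\in\cH^1_\Gamma(\Omega)\qquad\text{and}\qquad
z\coloneqq\chi y-\theta\nabla\chi
\]
satisfy $\chi^2u=\nabla\phi+z$. The field $z$ vanishes outside $\supp\chi$, and
\[
\norm{z}+\norm{\curl z}+\norm{\partial_3z}\leq C\norm{u}_\Gamma.
\]

\emph{Step 3: the properties of $z$.} Apply \eqref{eq:slice} to
$z=-I\partial_3z$ and integrate over $0<s<\delta$. This gives \ref{it:layer} with
$K_\delta=\{\zeta\in\supp\chi:\zeta_3\geq g(\zeta')+\delta\}$.

For \ref{it:smooth} let $L$ be a Lipschitz constant of $g$, and let $m$ be a
mollifier supported in the cone $\{\xi_3>L\abs{\xi'}\}$. Extend $z$ by zero and
put $z_t(\zeta)\coloneqq\int z(\zeta+t\xi)m(\xi)\dd\xi$. Then $z_t\in\Cc(U)$ for
small $t>0$. Translations by vectors of the cone map $\Omega_g$ into itself, so
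this mollification commutes with derivatives on $\Omega_g$. Thus $z_t$,
$\curl z_t$ and $\partial_3z_t$ converge in $\Ltwo(\Omega)$ to $z$, $\curl z$ and
$\partial_3z$ as $t\to0$. By \eqref{eq:slice} with $s=0$ and
$F=\partial_3(z_t-z_{t'})$, the boundary values of $z_t$ are Cauchy in
$\Ltwo(\partial\Omega)$. Hence, $z_t\to z$ in $\hH_\Gamma(\curl,\Omega)$.
\end{proof}

The first consequence is integration by parts for weak traces. It is also a
consequence of the density theorems in \cite{SP23}.

\begin{corollary}\label{co:green}
For $\vH\in\hH_{\Gamma_1}(\curl,\Omega)$ and $\vE\in V$ we have
$[\vH,\vE]=\scp{\gamma_\tau\vH}{\pi_\tau\vE}_{\Ltwo(\Gamma_1)}$.
\end{corollary}

\begin{proof}
If $\vH$ is smooth, then \eqref{eq:trace} for $\vE$ and $\Gamma=\partial\Omega$
gives
\[
[\vH,\vE]=-\overline{[\vE,\vH]}
=-\scp{\vH}{\nu\times\pi_\tau\vE}_{\Ltwo(\Gamma_1)}
=\scp{\nu\times\vH}{\pi_\tau\vE}_{\Ltwo(\Gamma_1)}.
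\]
Both sides of the claim are $\norm{\cdot}_{\Gamma_1}$-continuous in $\vH$. In the
splitting $\vH=\nabla\phi+z$ of Proposition~\ref{pr:gauge} both summands are
$\norm{\cdot}_{\Gamma_1}$-limits of smooth fields.
\end{proof}

The second consequence takes the place of the compact embedding from \cite{PS23}.

\begin{corollary}\label{co:product}
Let $(u_n)$ be bounded in $\hH_\Gamma(\curl,\Omega)$, let $b_n\rightharpoonup0$
weakly in $\Ltwo(\Omega)^3$, and let $b_n\perp\nabla\cH^1_\Gamma(\Omega)$. Then
$\scp{b_n}{u_n}\to0$.
\end{corollary}

\begin{proof}
Split $u_n=\nabla\phi_n+z_n$ by Proposition~\ref{pr:gauge}. Then $(z_n)$ is
bounded in $\Hs(\curl,\Omega)$, and $\Div b_n=0$. Given $\delta>0$, choose
$\eta\in\Cc(\Omega)$ with $0\leq\eta\leq1$ and $\eta=1$ on $K_\delta$. In
\[
\scp{b_n}{u_n}=\scp{b_n}{z_n}=\scp{b_n}{\eta z_n}+\scp{b_n}{(1-\eta)z_n}
\]
the first term on the right tends to zero by the div-curl lemma
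(Lemma~\ref{le:divcurl}). The second is bounded by
$C\sqrt\delta\,\sup_n\norm{b_n}\norm{u_n}_\Gamma$, and $\delta$ was arbitrary.
\end{proof}

\section{Semi-uniform stability}\label{sec:stability}

Let $X=\Ltwo(\Omega)^3\times\Ltwo(\Omega)^3$ be the Hilbert space with the energy
norm $\norm{(\vE,\vH)}_X^2=\scp{\epsilon\vE}{\vE}+\scp{\mu\vH}{\vH}$. We define
\begin{align*}
A(\vE,\vH)&\coloneqq(\epsilon^{-1}\curl\vH,\,-\mu^{-1}\curl\vE),\\
\dom A&\coloneqq\{(\vE,\vH)\in V\times\hH_{\Gamma_1}(\curl,\Omega):
\pi_\tau\vE=-k\gamma_\tau\vH\text{ on }\Gamma_1\}.
\end{align*}
This is the operator $A_0$ of \cite{SW24}, written in the variables $(\vE,\vH)$.
For $x=(\vE,\vH)\in\dom A$, Corollary~\ref{co:green} gives the energy identity
\begin{equation}\label{eq:energy}
\Re\scp{Ax}{x}_X=\Re[\vH,\vE]
=-\scp{\gamma_\tau\vH}{k\gamma_\tau\vH}_{\Ltwo(\Gamma_1)}
\leq-c^{-1}\norm{\gamma_\tau\vH}^2_{\Ltwo(\Gamma_1)}.
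\end{equation}

\begin{lemma}\label{le:generator}
The operator $A$ generates a contraction semigroup $(T(t))_{t\geq0}$ on $X$.
\end{lemma}

\begin{proof}
The operator is densely defined and dissipative. By the Lumer--Phillips theorem
it remains to solve $(1-A)(\vE,\vH)=(F,J)$ for given $(F,J)\in X$. The
Lax--Milgram lemma provides $\vE\in V$ such that for all $v\in V$
\[
\scp{\epsilon(\vE-F)}{v}+\scp{\mu^{-1}\curl\vE-J}{\curl v}
+\scp{k^{-1}\pi_\tau\vE}{\pi_\tau v}_{\Ltwo(\Gamma_1)}=0.
\]
Put $\vH\coloneqq J-\mu^{-1}\curl\vE$. Testing with $v\in\Cc(\Omega)^3$ gives
$\curl\vH=\epsilon(\vE-F)$. Testing with the fields in \eqref{eq:trace} for
$\Gamma=\Gamma_1$ then gives $\gamma_\tau\vH=-k^{-1}\pi_\tau\vE$.
\end{proof}

Let $N\coloneqq\ker A$, with orthogonal complement $N^\perp$ in $X$. The
semigroup fixes $N$ pointwise. It also leaves $N^\perp$ invariant: for
$x\in N^\perp$ and $n\in N$ the inequality $\norm{T(t)x+n}_X\leq\norm{x+n}_X$
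gives $2\Re\scp{T(t)x}{n}_X\leq\norm{x}_X^2$, and $n$ may be scaled. Since $N$
contains
$\nabla\cH^1_{\partial\Omega}(\Omega)\times\nabla\cH^1_{\Gamma_1}(\Omega)$, we
have
\begin{equation}\label{eq:perp}
\epsilon\vE\perp\nabla\cH^1_{\partial\Omega}(\Omega)\quad\text{and}\quad
\mu\vH\perp\nabla\cH^1_{\Gamma_1}(\Omega)\qquad
\text{for all }(\vE,\vH)\in N^\perp.
\end{equation}

\begin{lemma}\label{le:compact}
The set $M\coloneqq\{x\in\dom A\cap N^\perp:\norm{x}_X+\norm{Ax}_X\leq1\}$ is
relatively compact in $X$.
\end{lemma}

\begin{proof}
Every sequence in $M$ has a subsequence that converges weakly in the Hilbert
space $\dom A\cap N^\perp$ with the graph norm. Subtracting the limit, we obtain
a weak null sequence $(\vE_n,\vH_n)$ in this space. By \eqref{eq:energy} and the
boundary conditions, $\norm{\vH_n}_{\Gamma_1}$ and
$\norm{\vE_n}_{\partial\Omega}$ are bounded. By \eqref{eq:perp},
Corollary~\ref{co:product} applies to $\vE_n$ with $\Gamma=\partial\Omega$ and to
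$\vH_n$ with $\Gamma=\Gamma_1$. It gives
$\scp{\epsilon\vE_n}{\vE_n}+\scp{\mu\vH_n}{\vH_n}\to0$.
\end{proof}

\begin{lemma}\label{le:eigen}
The operator $A$ has no eigenvalue in $\iu\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $A(\vE,\vH)=\iu\omega(\vE,\vH)$ with $\omega\in\R\setminus\{0\}$. By
\eqref{eq:energy} and the boundary condition, the tangential traces of $\vE$ and
$\vH$ vanish on $\Gamma_1$. Extend the entries of $\epsilon$ and $\mu$
symmetrically to Lipschitz functions on $\R^3$. Choose a ball $B$ centered on
$\Gamma_1$ so small that $B\cap\partial\Omega\subseteq\Gamma_1$ and both
extensions are uniformly positive definite on $B$. By \eqref{eq:trace},
$[\vE,v]=[\vH,v]=0$ for all $v\in\Cc(\Omega\cup B)^3$. Thus the extensions of
$\vE$ and $\vH$ by zero solve \eqref{eq:harmonic} on the connected set
$\Omega\cup B$. They vanish on the non-empty open set
$B\setminus\overline\Omega$, and hence everywhere by Theorem~\ref{th:ucp}.
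\end{proof}

\begin{theorem}\label{th:decay}
The function $f_0(t)\coloneqq\sup_{x\in M}\norm{T(t)x}_X$ is non-increasing and
tends to zero as $t\to\infty$.
\end{theorem}

\begin{proof}
The $T(t)$ are contractions, so $f_0$ is non-increasing. Let $d$ be its limit.
Consider
\[
Y\coloneqq\{y\in N^\perp:\norm{T(t)y}_X=\norm{y}_X\text{ for all }t\geq0\}.
\]
We first find an element of norm $d$ in $Y$. Choose $x_n\in M$ with
$\norm{T(2n)x_n}_X\to d$. Since $T(n)M\subseteq M$, Lemma~\ref{le:compact} gives
$T(n)x_n\to y\in N^\perp$ along a subsequence. For every $t\geq0$ we have, along
this subsequence,
\[
d=\lim\norm{T(2n)x_n}_X\leq\lim\norm{T(t+n)x_n}_X=\norm{T(t)y}_X
\leq\norm{y}_X\leq\lim f_0(n)=d.
\]
Hence, $y\in Y$ and $\norm{y}_X=d$.

It remains to show $Y=\{0\}$. The set $Y$ is a closed subspace, being the
intersection of $N^\perp$ with the kernels of the non-negative operators
$1-T(t)^*T(t)$. It is invariant, and $T$ is isometric on it. Therefore, the
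generator $A_Y$ of the restricted semigroup is skew-symmetric. It is injective,
as $Y\perp N$, and $R\coloneqq(1-A_Y)^{-1}$ is compact by Lemma~\ref{le:compact}.
By the Fredholm alternative the injective operator $A_YR=R-1$ is invertible. Thus
$A_Y^{-1}=R(R-1)^{-1}$ is an injective, compact and skew-adjoint operator on $Y$.
If $Y\neq\{0\}$, it has an eigenvalue in $\iu\R\setminus\{0\}$ by the spectral
theorem. This contradicts Lemma~\ref{le:eigen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By assumption $x_0\coloneqq(\vE_0,\vH_0)\in\dom A$. By Lemma~\ref{le:generator},
$x(t)\coloneqq T(t)x_0$ is the unique $\mathrm{C}^1$ solution of $\dot x=Ax$ with
$x(0)=x_0$. This accounts for \eqref{eq:dynamic} and the tangential boundary
conditions. Let $x_\eq=(\vE_\eq,\vH_\eq)$ be the orthogonal projection of $x_0$
onto $N$. Then
\[
x(t)-x_\eq=T(t)(x_0-x_\eq)\in N^\perp\qquad\text{for all }t\geq0.
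\]
By \eqref{eq:perp} and \eqref{eq:weakdiv}, first $x_\eq$ and then $x(t)$ inherit
\eqref{eq:gauss} and the normal boundary condition from $x_0$. So $x$ solves
\eqref{eq:maxwell} and $x_\eq$ is an equilibrium state. Since $Ax_\eq=0$, the
definition of $f_0$ yields
\[
\norm{x(t)-x_\eq}_X\leq f_0(t)\bigl(\norm{x_0-x_\eq}_X+\norm{Ax_0}_X\bigr).
\]
The norms of $X$ and $\Ltwo(\Omega)$ differ by a factor of at most $\sqrt c$, and
$\norm{Ax_0}_X\leq\sqrt c\,\norm{(\curl\vE_0,\curl\vH_0)}$. By
Theorem~\ref{th:decay} the claim follows with the strictly decreasing function
$f(t)\coloneqq cf_0(t)+\mathrm{e}^{-t}$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{SW24} the equilibrium solves a static problem with
a datum $h=\gamma_\tau\vH_\eq$ on $\Gamma_1$ that is taken from the initial
value. By \eqref{eq:energy} only $h=0$ is possible. The projection onto $N$
selects the right equilibrium without any static solution theory.
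\end{remark}

\section{Conclusion}

Well-posedness and compactness for \eqref{eq:maxwell} both come from one
integration along lines. The regularity of the interface between $\Gamma_0$ and
$\Gamma_1$ enters only through statements on scalar functions, namely the
extension of $p$ in Step~1 of Proposition~\ref{pr:gauge} and
Lemma~\ref{le:scalar}. The Lipschitz continuity of $\epsilon$ and $\mu$ enters
only in Lemma~\ref{le:eigen}. Like the original proof, ours gives no explicit
decay rate.

\appendix

\section{Unique continuation}

\begin{theorem}[Nguyen--Wang {\cite{NW12}}]\label{th:ucp}
Let $D\subseteq\R^3$ be open and connected, let $\epsilon,\mu$ be real symmetric,
bounded, Lipschitz continuous and uniformly positive definite on $D$, and let
$\omega\in\R\setminus\{0\}$. If $\vE,\vH\in\Ltwo_{\mathrm{loc}}(D)^3$ solve
\begin{equation}\label{eq:harmonic}
\curl\vH=\iu\omega\epsilon\vE,\qquad\curl\vE=-\iu\omega\mu\vH
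\end{equation}
in $D$ and vanish on a non-empty open subset, then they vanish on $D$.
\end{theorem}

This is the qualitative form of the three-balls inequality
\cite[Thm.~1.1]{NW12}. By that inequality, a solution that vanishes on a
sufficiently small ball also vanishes on the concentric ball of twice the radius.
One repeats this along paths in $D$.

\section{Background on two standard facts}

The first lemma is well known, see e.g.\ \cite[Lem.~3.1]{BPS16}.

\begin{lemma}\label{le:scalar}
If $\phi\in\Hs^1(\Omega)$ has trace zero on $\Gamma$, then
$\phi\in\cH^1_\Gamma(\Omega)$.
\end{lemma}

\begin{proof}
The space $\cH^1_\Gamma(\Omega)$ contains all $\Hs^1$ functions with trace zero
on $\partial\Omega$. It also contains all $\Hs^1$ functions that vanish near
$\overline\Gamma$: approximate by smooth functions and cut off. So it suffices to
approximate each $\chi_j^2\phi$ by sums of two such functions. This is trivial if
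$G=\R^2$ or $G=\emptyset$, so let $G=\{\zeta_1>\ell(\zeta_2)\}$. After the
bi-Lipschitz shear $\zeta\mapsto(\zeta',\zeta_3-g(\zeta'))$ we may assume $g=0$.
The translates $\phi_t\coloneqq(\chi_j^2\phi)(\cdot+te_1)$ converge to
$\chi_j^2\phi$ in $\Hs^1$ as $t\downarrow0$, and their traces vanish where
$\zeta_1>\ell(\zeta_2)-t$. Take a Lipschitz function $\sigma(\zeta')$ that is $1$
for $\zeta_1\geq\ell(\zeta_2)-t/2$ and $0$ for $\zeta_1\leq\ell(\zeta_2)-t$. Then
$\phi_t=\sigma\phi_t+(1-\sigma)\phi_t$ is a sum of the required kind.
\end{proof}

The second is the simplest case of the div-curl lemma \cite{Mu78,Ta79}, with its
usual proof.

\begin{lemma}\label{le:divcurl}
Let $b_n\rightharpoonup0$ in $\Ltwo(\Omega)^3$ with $\Div b_n=0$, let $(z_n)$ be
bounded in $\Hs(\curl,\Omega)$, and let $\eta\in\Cc(\Omega)$. Then
$\scp{b_n}{\eta z_n}\to0$.
\end{lemma}

\begin{proof}
Choose $\tilde\eta\in\Cc(\Omega)$ equal to $1$ on $\supp\eta$, and let $B_n$ and
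$Z_n$ be the Fourier transforms of $\tilde\eta b_n$ and $\eta z_n$. Then $B_n$,
$Z_n$, $\xi\cdot B_n$ and $\xi\times Z_n$ are bounded in $\Ltwo(\R^3)$. Splitting
both vectors into parts parallel and orthogonal to $\xi$ gives
\[
\abs{\xi}\,\abs{B_n\cdot\overline{Z_n}}
\leq\abs{\xi\cdot B_n}\,\abs{Z_n}+\abs{B_n}\,\abs{\xi\times Z_n}.
\]
Hence, the integral of $B_n\cdot\overline{Z_n}$ over $\abs{\xi}>r$ is $O(1/r)$,
uniformly in $n$. The integral over $\abs{\xi}\leq r$ tends to zero, because
$B_n\to0$ pointwise and boundedly. Plancherel's theorem gives the claim.
\end{proof}

\end{document}
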